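\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{{\mathbb S}^{n-1}}
\newcommand{\la}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Symmetry and asymmetry]
{\bf Symmetry and Asymmetry: the sign of the first eigenvalue}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{\bf Introduction}

Let $n\ge 3$, $p=(n+2)/(n-2)$ and $c\in\R$. This paper is about smooth
solutions of
\begin{equation}\label{1.1}
\Delta u+\frac{c}{|x|^2}u+u^p=0,\qquad u>0\qquad\mbox{in }\R^n\setminus\{0\},
\end{equation}
with no assumption at the origin or at infinity. For $c=0$ they were
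classified by Caffarelli, Gidas and Spruck \cite{CGS}. For $c\ne0$,
solutions of finite energy were studied by Terracini \cite{T} and by Dancer,
Gladiali and Grossi \cite{DGG}. V\'eron asked whether every solution is
radial when $c\neq 0$. Jin, Li and Xu \cite[Theorem 1.1]{JLX} showed that the
answer is yes for $c>0$ and no for $c<-(n-2)/4$. We give a short proof of
their theorem, in the following stronger form. Two solutions are called
\emph{equivalent} if one is obtained from the other by orthogonal maps,
dilations $u\mapsto a^{(n-2)/2}u(a\,\cdot)$ and the inversion
$u\mapsto|x|^{2-n}u(x/|x|^2)$.

\begin{Theorem}\label{T1.1}
\begin{enumerate}
\item[(i)] For $c\ge (n-2)^2/4$ there is no solution of \eqref{1.1}.
\item[(ii)] For $c>0$ every solution is a function of $r=|x|$ alone, and it
satisfies $u'(r)<0$ and $u(r)\le Cr^{-(n-2)/2}$ for all $r>0$, where $C$
depends only on $n$.
\item[(iii)] For $c<(n-2)^2/4$ there are infinitely many pairwise
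inequivalent radial solutions.
\item[(iv)] For each $c<-(n-2)/4$ there is a continuum of pairwise
inequivalent non-radial solutions.
\end{enumerate}
\end{Theorem}

In \cite{JLX}, part (iv) asserts that non-radial solutions exist in this
range and that their number tends to infinity as $c\to-\infty$. Both
assertions follow from the statement above. Part (iii) is classical
\cite{F}, and (i) is a quick consequence of (ii). The work therefore lies in
(ii) and (iv), and in both cases it comes down to the sign of a first
Dirichlet eigenvalue.

As in \cite{JLX}, we prove (ii) by comparing $u$ with its Kelvin transforms
\[
u_{y,\la}(x)=\left(\frac{\la}{|x-y|}\right)^{n-2}u(x^*),\qquad
x^*=y+\frac{\la^2(x-y)}{|x-y|^2},
\]
and then letting the spheres become large. In the method of moving spheres
\cite{LZ,JLX} this comparison is first proved for small $\la$, using lower
bounds at the singularities. It is then continued by the strong maximum
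principle, the Hopf lemma, and separate perturbation arguments near the
sphere, near the singularities and in between. The recent treatment of
singular solutions by Du and Yang \cite{DY} has the same steps. We need none
of them. By convexity, $u_{y,\la}-u$ is a strict supersolution in $B_\la(y)$
of the operator
\begin{equation}\label{1.2}
L=-\Delta-V,\qquad V=\frac{c}{|x|^2}+pu^{p-1},
\end{equation}
whatever its sign may be. This prevents the first eigenvalue of $L$ in
$B_\la(y)$ from being zero. Since $L$ does not depend on the ball, the
intermediate value theorem shows that the eigenvalue is positive, and the
comparison follows.

The use of convexity to turn a reflected difference into a supersolution of
the linearized operator is taken from Pacella \cite{P}. The closest argument
we know is that of Deng, Ji, Jiang and Yin \cite[Lemma 4.1]{DJJY}, who use
reflection in hyperplanes to exclude a zero eigenvalue in caps of a bounded
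domain. Cutting off the singular points in an energy estimate is also a known
device; see Sciunzi \cite{S} and Esposito, Farina and Sciunzi \cite{EFS}.
What we add is that, for the Kelvin transform in the \emph{interior} of a
ball, these ideas reduce the symmetry problem on $\R^n\setminus\{0\}$ to one
integration by parts.

For the other parts, put $\mu=(n-2)^2/4-c$ and write
$u(r\theta)=r^{-(n-2)/2}w(\log r,\theta)$ with $\theta\in\Sp$. Then
\eqref{1.1} becomes
\begin{equation}\label{1.3}
w_{tt}+\Delta_{\Sp}w-\mu w+w^p=0,\qquad w>0\qquad\mbox{on }\R\times\Sp.
\end{equation}
The solutions equivalent to $w$ are the functions $w(t_0\pm t,O\theta)$ with
$t_0\in\R$ and $O\in O(n)$. Let $R_s$ be the rotation by the angle $s$ in the
$(\theta_1,\theta_2)$-plane, and let $D=\theta_1\p_2-\theta_2\p_1$ be its
generator. For $\omega\ge0$, the spiral
\begin{equation}\label{1.4}
w(t,\theta)=v(R_{\omega t}\theta)
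\end{equation}
solves \eqref{1.3} exactly when
\begin{equation}\label{1.5}
-\Delta_{\Sp}v-\omega^2D^2v+\mu v=v^p,\qquad v>0\qquad\mbox{on }\Sp.
\end{equation}
The condition $c<-(n-2)/4$ is the same as $(p-1)\mu>n-1$. Part (iv) will be
deduced from the next result.

\begin{Theorem}\label{T1.2}
Suppose that $(p-1)\mu>n-1$. Then there are $\omega_0>0$ and smooth solutions
$v_\omega$ of \eqref{1.5}, $0\le\omega<\omega_0$, such that
$Dv_\omega\not\equiv0$ and $\int_{\Sp}v_\omega^{p+1}$ is strictly increasing
in $\omega$.
\end{Theorem}

The solutions in \cite{JLX} have $\omega=0$. They come from local and global
bifurcation theorems, together with a Liouville theorem, a priori bounds and
a count of zeros. Here it is enough to minimize one subcritical quotient,
because the multiplicity is supplied by $\omega$. To see that the minimizers
are not annihilated by $D$, we borrow an idea of Aftalion and Pacella
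\cite{AP}: a derivative of a symmetric solution is a sign-changing
eigenfunction in half of the domain.

\begin{Remark}\label{R1.1}
The ansatz \eqref{1.4} is not new. It is used for Schr\"odinger equations in
\cite{AKW} and, as far as we recall, it is of the type proposed by
Bidaut-V\'eron and V\'eron in \cite[Section 4]{BV}. The existence of
solutions of the form they proposed is left open in \cite{JLX}.
\end{Remark}

\begin{Remark}\label{R1.2}
Like \cite{JLX}, we do not decide V\'eron's question for
$-(n-2)/4\le c<0$. The further theorems of \cite{JLX}, on equations on
spheres, are neither used nor reproved.
\end{Remark}

Throughout, $\sigma(L,\Omega)$ denotes the first Dirichlet eigenvalue of a
Schr\"odinger operator $L$ with smooth potential on a ball or a hemisphere
$\Omega$. It is the minimum of the Rayleigh quotient on $H^1_0(\Omega)$, and
its eigenspace is spanned by a function that is positive in $\Omega$ and
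smooth on $\overline\Omega$. Apart from these facts, we use only the Rellich
theorem, elliptic regularity and, for the positivity of minimizers, the strong
maximum principle; see \cite{GT}.

Theorem \ref{T1.1} is proved in subsection \ref{sub2.1}, and Theorem
\ref{T1.2} in subsection \ref{sub2.2}.

\section{\bf Radial and non-radial solutions}

\subsection{Proof of Theorem \ref{T1.1}}\label{sub2.1}

We begin with a linear lemma.

\begin{Lemma}\label{L2.1}
Let $B\subset\R^n$ be an open ball, $F\subset B$ a finite set, and
$L=-\Delta-V$ with $V\in C^\infty(\overline B)$. Suppose that
$z\in C^2(\overline B\setminus F)$ is bounded below and satisfies
\[
Lz>0\quad\mbox{in }B\setminus F,\qquad z=0\quad\mbox{on }\p B.
\]
If $\sigma(L,B)\ge0$, then $z\ge0$ and $\sigma(L,B)>0$.
\end{Lemma}

\begin{proof}
For small $\eps>0$ take a smooth function $\eta$ that vanishes within
distance $\eps$ of $F$, equals $1$ at distance at least $2\eps$ from $F$, and
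satisfies $|\nabla\eta|\le C/\eps$. The function $z_-=\max\{-z,0\}$ is
bounded, and $\eta z_-$ is Lipschitz and vanishes on $\p B$. Integrating by
parts,
\[
\int_B\eta^2z_-Lz
=\int_Bz_-^2|\nabla\eta|^2
-\int_B\Big(|\nabla(\eta z_-)|^2-V(\eta z_-)^2\Big)
\le C\eps^{n-2},
\]
since $\sigma(L,B)\ge0$. Letting $\eps\to0$ and using $Lz>0$, we get
$z_-\equiv0$.

If $\sigma(L,B)=0$, let $\varphi>0$ be a first eigenfunction. For every $k>0$
the function $z-k\varphi$ satisfies the same hypotheses as $z$. Hence
$z\ge k\varphi$ in $B\setminus F$ for every $k$, which is impossible.
\end{proof}

\begin{Proposition}\label{P2.1}
Let $c>0$, let $u$ solve \eqref{1.1}, and let $L$ be given by \eqref{1.2}.
If $0<\la<|y|$, then $\sigma(L,B_\la(y))>0$, and $u\le u_{y,\la}$ at every
point of $B_\la(y)$ where $u_{y,\la}$ is defined.
\end{Proposition}

\begin{proof}
Write $B=B_\la(y)$ and $U=u_{y,\la}$. As $0\notin\overline B$, both $u$ and
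$V$ are smooth on $\overline B$. The function $U$ is smooth and positive
outside the set $F=\{y,0^*\}\subset B$. Thus $z=U-u$ is smooth on
$\overline B\setminus F$, is bounded below, and vanishes on $\p B$. From
$\Delta U(x)=(\la/|x-y|)^{n+2}(\Delta u)(x^*)$ and \eqref{1.1} we obtain
\begin{equation}\label{2.1}
Lz=c\left(\frac{\la^4}{|x-y|^4|x^*|^2}-\frac1{|x|^2}\right)U
+\Big(U^p-u^p-pu^{p-1}(U-u)\Big).
\end{equation}
The last term is nonnegative by convexity. For $x\in B\setminus F$, expanding
the squares gives
\[
\la^2|x|^2-|x-y|^2|x^*|^2=(|y|^2-\la^2)(\la^2-|x-y|^2)>0.
\]
So $|x-y|^2|x^*|<\la|x-y||x|<\la^2|x|$, and the first term in \eqref{2.1} is
positive. Therefore $Lz>0$, and Lemma \ref{L2.1} shows that
$\sigma(L,B_\la(y))\ne0$ for all $\la\in(0,|y|)$.

By scaling,
\[
\la^2\sigma(L,B_\la(y))=\sigma\big(-\Delta-\la^2V(y+\la\,\cdot),B_1(0)\big).
\]
The potential on the right depends continuously on $\la\in[0,|y|)$ in the
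supremum norm. So the right-hand side is continuous in $\la$, and at $\la=0$
it equals $\Lambda:=\sigma(-\Delta,B_1(0))>0$. Since it never vanishes, it is
always positive. Lemma \ref{L2.1} now gives $z\ge0$.
\end{proof}

We can now prove Theorem \ref{T1.1}, taking Theorem \ref{T1.2} for granted in
the last part.

\begin{proof}[Proof of Theorem \ref{T1.1}]
(ii) Let $0<|x'|\le|x|$ and $x'\neq x$. For $s>0$ set
\[
y=x+s(x-x'),\qquad \la=\sqrt{s(s+1)}\,|x-x'|.
\]
Then $|x-y|=s|x-x'|<\la$, $x^*=x'$, and
$|y|^2-\la^2=(s+1)|x|^2-s|x'|^2>0$. By Proposition \ref{P2.1},
\[
u(x)\le u_{y,\la}(x)=(1+1/s)^{(n-2)/2}\,u(x').
\]
Letting $s\to\infty$, we find that $u(x)\le u(x')$ whenever $0<|x'|\le|x|$.
Thus $u$ is radial and $u'\le0$. By \eqref{1.1} the nonpositive function
$r^{n-1}u'(r)$ is strictly decreasing on $(0,\infty)$, so it is negative
everywhere.

Given $x\ne0$, we have $V\ge pu(x)^{p-1}$ in $B=B_{|x|/4}(x/2)$, because $u$
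decreases with the radius. Hence
\[
0<\sigma(L,B)\le16\Lambda|x|^{-2}-pu(x)^{p-1},
\]
which is the required bound with $C=(16\Lambda/p)^{(n-2)/4}$.

(i) Here $c>0$ and $\mu\le0$. By (ii), a solution $w$ of \eqref{1.3} depends
only on $t$, and then $w''=\mu w-w^p<0$. But a strictly concave function on
$\R$ cannot be everywhere positive.

(iii) Here $\mu>0$. Radial solutions correspond to positive solutions on $\R$
of $w''=-P'(w)$, where $P(w)=w^{p+1}/(p+1)-\mu w^2/2$. The energy
$\frac12(w')^2+P(w)$ is conserved, and $P$ has a strict local minimum at
$\mu^{1/(p-1)}$. So every orbit that starts close enough to
$(\mu^{1/(p-1)},0)$ stays close to it, and is therefore global and positive.
The energies of these orbits fill an interval, and solutions with different
energies are inequivalent.

(iv) Take $v_\omega$ from Theorem \ref{T1.2} and put
$w_\omega(t,\theta)=v_\omega(R_{\omega t}\theta)$. This solves \eqref{1.3},
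and it is non-radial since $v_\omega$ is not constant. If $w$ is equivalent
to $w_\omega$, then
\[
\int_{\Sp}w(t,\cdot)^{p+1}=\int_{\Sp}v_\omega^{p+1}\qquad\mbox{for all }t.
\]
Hence different values of $\omega\in[0,\omega_0)$ give inequivalent
solutions.
\end{proof}

\subsection{Proof of Theorem \ref{T1.2}: A minimization on the sphere}
\label{sub2.2}

In this subsection $(p-1)\mu>n-1$, and all integrals are over $\Sp$. Let
$O(n-2)$ act on the coordinates $\theta_3,\dots,\theta_n$; for $n=3$ this is
the reflection $\theta_3\mapsto-\theta_3$. Let $X$ be the space of invariant
functions in $H^1(\Sp)$, and define
\[
J_\omega(v)=\frac{\int\big(|\nabla v|^2+\omega^2(Dv)^2+\mu v^2\big)}
{\|v\|_{L^{p+1}}^2},
\qquad m(\omega)=\inf_{X\setminus\{0\}}J_\omega .
\]

\begin{Lemma}\label{L2.2}
For each $\omega\ge0$, the infimum $m(\omega)$ is attained by a smooth
solution $v_\omega$ of \eqref{1.5} with
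$\int v_\omega^{p+1}=m(\omega)^{n/2}$.
\end{Lemma}

\begin{proof}
Since $\mu>0$ and $|Dv|\le|\nabla v|$, the numerator of $J_\omega$ is the
square of an equivalent norm on $H^1(\Sp)$. The exponent $p+1=2n/(n-2)$ is
subcritical in dimension $n-1$, so $X$ embeds compactly in $L^{p+1}$. Thus
$m(\omega)$ is positive and is attained at some $v$. Replacing $v$ by a
multiple of $|v|$, we may assume that $v\ge0$ and
$\int v^{p+1}=m(\omega)^{n/2}$. As $n/2=(p+1)/(p-1)$, the Euler--Lagrange
equation is then the weak form of the equation in \eqref{1.5}, for test
functions in $X$. The group $O(n-2)$ acts by isometries commuting with $D$,
so averaging over it extends this to all test functions. The equation is
uniformly elliptic and subcritical. The usual bootstrap and the strong
maximum principle therefore show that $v$ is positive and smooth.
\end{proof}

\begin{Lemma}\label{L2.3}
$m(0)<m(1)$.
\end{Lemma}

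\begin{proof}
Suppose not, and let $v=v_1$. Then $m(0)\le J_0(v)\le J_1(v)\le m(0)$. So
$Dv\equiv0$, and $v$ minimizes $J_0$ and solves $-\Delta_{\Sp}v+\mu v=v^p$.
Being invariant under the rotations $R_s$ and under $O(n-2)$, it is a
function of $\theta_1^2+\theta_2^2$ alone. Put
\[
{\mathcal L}=-\Delta_{\Sp}+\mu-pv^{p-1},\qquad
H=\{\theta\in\Sp:\theta_1>0\}.
\]
We claim that $\sigma({\mathcal L},H)<0$.

If $v$ is constant, then $v^{p-1}=\mu$ and
${\mathcal L}\theta_1=\big(n-1-(p-1)\mu\big)\theta_1$, and the claim follows
from $(p-1)\mu>n-1$.

If $v$ is not constant, then it is not constant on the great circle in the
$(\theta_1,\theta_3)$-plane, because $\theta_1^2+\theta_2^2$ takes every
value in $[0,1]$ there. Thus $\zeta=(\theta_1\p_3-\theta_3\p_1)v$ is not
identically zero. Rotation invariance of the equation gives
${\mathcal L}\zeta=0$, and $\zeta$ is odd both in $\theta_1$ and in
$\theta_3$. So $\zeta$ is a sign-changing Dirichlet eigenfunction in $H$ with
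eigenvalue $0$, and the claim follows again.

The normalized positive first eigenfunction of ${\mathcal L}$ in $H$ is
unique, hence $O(n-2)$-invariant. Its odd extension $\psi$ across
$\{\theta_1=0\}$ is thus a bounded element of $X$. As $v$ is even in
$\theta_1$, we have $\int(\nabla v\cdot\nabla\psi+\mu v\psi)=\int v^p\psi=0$.
Using also $\int(|\nabla v|^2+\mu v^2)=\int v^{p+1}$, Taylor's formula gives
\[
J_0(v+\eps\psi)=m(0)+\frac{\eps^2}{\|v\|_{L^{p+1}}^2}
\int\Big(|\nabla\psi|^2+(\mu-pv^{p-1})\psi^2\Big)+o(\eps^2).
\]
The last integral equals $\sigma({\mathcal L},H)\int\psi^2<0$. This
contradicts the definition of $m(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1.2}]
We have $m(\omega)\le J_\omega(v_0)$, and $J_\omega(v_0)\to m(0)$ as
$\omega\to0$. By Lemma \ref{L2.3} there is $\omega_0>0$ such that
$m(\omega)<m(1)$ for $0\le\omega<\omega_0$. For such $\omega$ we have
$Dv_\omega\not\equiv0$, since otherwise $m(1)\le J_1(v_\omega)=m(\omega)$.
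Consequently, for $0\le\omega'<\omega<\omega_0$,
\[
m(\omega')\le J_{\omega'}(v_\omega)<J_\omega(v_\omega)=m(\omega).
\]
So $\int v_\omega^{p+1}=m(\omega)^{n/2}$ is strictly increasing on
$[0,\omega_0)$.
\end{proof}

\end{document}
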